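\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Overdetermined evolution systems and real slopes\\ on algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We characterize, in any number of variables, the systems of linear partial differential equations with constant coefficients that can be solved in smooth functions supported in a half-space. For a single equation, this was done by H\"ormander in 1968. Our criterion consists of two geometric conditions on rescalings of the associated complex varieties. It shows that half-space solvability is a semialgebraic and decidable property of the coefficients.

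\tableofcontents

\section{Introduction}

For a matrix $P$ with entries in $\C[\tau,\zeta_1,\dots,\zeta_n]$, consider on $\R_t\times\R^n_x$ the system
\begin{equation}\label{eq_sys}
P(D)u=f,\qquad D=(i\partial_t,i\partial_x).
\end{equation}
A right-hand side $f$ is \textit{compatible} if $Q(D)f=0$ for every row of polynomials $Q$ with $QP=0$. The system is \textit{of evolution} if for every compatible smooth $f$ supported in $\{t\geq0\}$, it has a smooth solution supported in $\{t\geq 0\}$. Uniqueness is not required, and $\{t=0\}$ may be characteristic.

The basic examples are the wave, heat and Schr\"odinger equations. H\"ormander \cite{H68} proved that a single equation is of evolution if and only if there is $C>0$ such that every root $\tau(\zeta)$ of $P$, holomorphic on a ball of radius $C$ with real center, satisfies $\inf\im\tau\leq C$.

Systems were studied by Nacinovich \cite{Na} and Boiti--Nacinovich \cite{BN}. The problem reduces to a Phragm\'en--Lindel\"of principle for plurisubharmonic (psh) functions on the \textit{associated varieties}, which are the zero sets of the associated primes of the cokernel of ${}^tP$. The question is then which varieties satisfy this principle. Its relation with H\"ormander's condition is discussed in \cite{BN}, and algebraic curves were studied by Boiti--Meise \cite{BM}. To our knowledge, no geometric characterization has been published for general varieties. The purpose of this article is to give one.

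Let $V\subset\C_\tau\times\C^n_\zeta$ be an irreducible variety of dimension $d$ and degree $\nu$ on which $\tau$ is not constant. Let $\Hh$ be the upper half-plane. A \textit{chart} is a triple $c=(A,\xi,r)$ with $A\in{\rm PSL}_2(\R)$, $\xi\in\R^n$, $r>0$. It defines coordinates $(w,s)$, and the \textit{slope} $y$, by
\begin{equation}
\tau=A(w),\qquad \zeta=\xi+rs,\qquad s=wy.
\end{equation}
We write $V^c$ for $V$ in these coordinates. The \textit{size} of $c$ is $\min\{r,\im A(i)/r\}$. A \textit{limit variety} is a local Hausdorff limit in $\C_w\times\C^n_s$ of a sequence $V^{c_j}$, where the sizes of $c_j$ tend to infinity. It is algebraic of pure dimension $d$, or empty.

\begin{defn}
We say that $V$ has \textit{bounded slopes} if every irreducible component of a limit variety that meets $\Hh\times\C^n$ contains a sequence along which $w\to\infty$ and $s/w$ stays bounded.
\end{defn}

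Our second condition concerns the regions where $V$ is close to a cone over a long range of scales. Put $m=n\nu^2$ and $k=n+5$. Fix a linear map $\pi:\C^n\to\C^{d-1}$ and $K>0$, and let $B=\{|b|<K\}\subset\C^{d-1}$. A polynomial $g$ on $\C^{d-1}$ is \textit{normalized} if $\deg g\leq m$ and $\sup_B|g|=1$. For $0<\theta<1$, let $\Hh_\theta=\{w\in\Hh:\theta<|w|<1/\theta\}$.

\begin{defn}\label{def_neck}
A chart $c$ and a normalized polynomial $g$ form a \textit{$\theta$-neck} if
\begin{enumerate}
\item $r\geq1/\theta$, and $\im A(w)\geq Kr\im w$ on $\Hh_\theta$;
\item the set $W=\{(w,y)\in V^c: w\in\Hh_\theta,\ |y|<2K,\ \pi y\in B,\ |g(\pi y)|>\theta\}$ is, through $(w,y)\mapsto(w,\pi y)$, an unramified holomorphic covering of $\Hh_\theta\times\{b\in B:|g(b)|>\theta\}$;
\item on each sheet of $W$ over a set $\Hh_\theta\times\{b\}$, the slope $y$ varies by at most $\theta$.
\end{enumerate}
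The \textit{cross-section} of the neck is $\{y:(i,y)\in W\}$.
\end{defn}

\begin{defn}\label{def_real}
We say that $V$ has \textit{real slopes} if for every $\pi$ and every sufficiently large $K$, the following holds, with all $\delta_l,\theta_l$ ranging over $]0,1[$:
\[
\forall\delta_1\ \exists\theta_1\ \cdots\ \forall\delta_k\ \exists\theta_k
\]
such that in the cross-section of any $\theta_k$-neck, any point $y_0$ with $|y_0|\leq1$ and $|g(\pi y_0)|\geq\delta_1$ is joined to a point with $|\im y|<\delta_k$ by a path along which
\begin{equation}\label{eq_adm}
|\im y|\geq\delta_l\ \Longrightarrow\ |g(\pi y)|>\theta_l,\qquad l=1,\dots,k.
\end{equation}
\end{defn}

Informally, every slope in a neck can be moved to a real one, and on the way it may approach the branch locus only where it is already almost real. Our main result is the following.

\begin{thm}\label{thm_main}
The system (\ref{eq_sys}) is of evolution if and only if every associated variety on which $\tau$ is not constant has bounded slopes and real slopes.
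\end{thm}

\begin{rem}
a) We prove necessity for all values of $k$ and $m$. The values above are enough for sufficiency, and we have not tried to optimize them.

b) The second condition does not follow from the first. The operators $\partial_1+i\partial_2$ and $i\partial_t+\partial_1\partial_3$ give $V=\{\zeta_2=i\zeta_1,\ \tau=\zeta_1\zeta_3\}$. In any chart, $w$ is a real M\"obius transform of a non-constant real polynomial in $s_1,s_3$. So a component of a limit variety is a graph of the same form, or is a cylinder over the $w$-axis, or has constant real $w$. Hence $V$ has bounded slopes. Now take $\xi=(0,0,R)$, $A(w)=rRw/2$, $\pi y=y_3$, $g=1$. For $r=1/\theta$ and large $R$, this is a $\theta$-neck with cross-section close to $\{(1/2,i/2,y_3)\}$. So the system is not of evolution.
\end{rem}

The Phragm\'en--Lindel\"of principle quantifies over all psh functions, whereas our conditions can be expressed with finitely many real variables. This has the following consequence.

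\begin{cor}\label{cor_dec}
Among systems of given format and bounded order, those of evolution form a semialgebraic set. There is an algorithm that decides whether a system with algebraic coefficients is of evolution.
\end{cor}

Let us describe the proof. For sufficiency, we blow up a sequence of psh functions violating the Phragm\'en--Lindel\"of principle. The limit turns out to be constant on the components of the fibers of $w$, and so it grows linearly toward a boundary point of $\Hh$. We carry this growth through a neck along a holomorphic curve with almost real boundary values, and blow up again. For algebraic reasons this cannot go on forever. For necessity, the Hartogs phenomenon shows that the places where a path is blocked converge to analytic sets without real points, and we build psh barriers along these sets.

Several tools come from earlier work. Phragm\'en--Lindel\"of principles on characteristic varieties were introduced by H\"ormander \cite{H73}. Limit varieties and the localization of such principles are central in the work of Braun--Meise--Taylor \cite{BMT} on real analytic solvability. The argument for constancy on fibers is a boundary version of the classical one for orders of entire functions depending on a parameter, cf. \cite{LG}.

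Section \ref{sec_prel} collects the preliminaries, and Section \ref{sec_nec} proves necessity. The curves are constructed in Section \ref{sec_curves}. In Section \ref{sec_suf}, we prove sufficiency and Corollary \ref{cor_dec}.

\textbf{Notation.} We fix a non-principal ultrafilter on $\mathbb N$. Limits in $j$, and the words ``almost all $j$'', refer to it. We write $\sigma=\im w$, $x^{\pm}=\max\{\pm x,0\}$ and $y\cdot y=\sum y_a^2$. The relation $x\asymp x'$ means that the ratio lies between two positive constants. On $\Pp^1$, $\dist$ is the chordal distance. For $t>0$, we put $c^t=(A(t\,\cdot),\xi,tr)$; the slope is the same in $c$ and $c^t$. We use the basic theory of semialgebraic sets \cite{BCR} and of analytic sets \cite{Ch} freely.

\section{Preliminaries}\label{sec_prel}

In Section \ref{sec_pl}, we recall the analytic form of the problem. Section \ref{sec_lim} is about limit varieties, and Section \ref{sec_chow} about the fibers of $\tau$.

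\subsection{The Phragm\'en--Lindel\"of principle and its localization}\label{sec_pl}

For $z=(\tau,\zeta)$, put
\[
\ell(z)=\log(2+|z|),\qquad \rho(z)=|\im\zeta|+(\im\tau)^-+\ell(z).
\]
A function on $V$ is called psh if it is locally the restriction of a psh function. We say that $V$ \textit{satisfies} (PL) if there is $C_V>0$ such that for all psh functions $u$ on $V$,
\[
u\leq|\im z|+\ell\quad\text{and}\quad\sup u/\rho<\infty\qquad\Longrightarrow\qquad u\leq C_V\rho.
\]

\begin{thm}[Boiti--Nacinovich \cite{BN}, see also \cite{BG}]\label{thm_bn}
The system (\ref{eq_sys}) is of evolution if and only if all its associated varieties satisfy {\rm(PL)}.
\end{thm}

This is the criterion for the pair of convex sets $\{t\leq0\}\subset\R^{1+n}$. Its version for $u=\log|f|$, with $f$ entire, is equivalent to its version for psh functions; see \cite{BG}, where the weight $\log(1+|z|)$ is allowed. If $\tau$ is constant on $V$, then (PL) is trivial. From now on, $\tau$ is not constant.

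\begin{lem}\label{lem_loc}
Assume {\rm(PL)} and fix a chart. Let $U$ be psh and bounded above on an open set $\Omega\subset V\cap\{\im\tau>0\}$. Suppose that $U\leq|\im s|+\im\tau/r$, and that $\limsup(U-|\im s|)\leq0$ at every boundary point of $\Omega$ in $V$. Then $U\leq1+2C_V\rho/r$.
\end{lem}

\begin{proof}
Let $u=r\max\{U-1,|\im s|\}$ on $\Omega$, and $u=|\im\zeta|$ elsewhere. It is psh, $u\leq2|\im z|$, and $u-|\im\zeta|$ is bounded. Apply (PL) to $u/2$.
\end{proof}

For $A(w)=(a_1w+a_2)/(a_3w+a_4)$ with determinant one, we have $\im A(w)=\sigma/|a_3w+a_4|^2$. Direct calculation gives
\begin{equation}\label{eq_mob}
\im A(w)\geq\frac{\sigma\im A(i)}{1+|w|^2}\quad(w\in\Hh),\qquad
|A(w)-A(i)|\leq\frac{2\im A(i)}{\dist(w,A^{-1}(\infty))}.
\end{equation}
To dispose of the term $\ell$, we use \textit{polynomial selection}: if $S_\Lambda$, $\Lambda\gg1$, is a semialgebraic family of non-empty sets, then $S_\Lambda$ has a point of norm at most a fixed power of $\Lambda$.

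\subsection{Limit varieties and limits of psh functions}\label{sec_lim}

Let $V^{c_j}\to V_\infty$. Let $f_j\geq0$ be psh on $V^{c_j}\cap(\Hh\times\C^n)$ and locally uniformly bounded. Their \textit{upper limit} is the upper semicontinuous function
\[
v(a)=\inf_{U\ni a}\ \lim_j\ \sup_{U\cap V^{c_j}}f_j,\qquad a\in V_\infty\cap(\Hh\times\C^n),
\]
where $U$ runs over the neighborhoods of $a$.

\begin{lem}\label{lem_upper}
The function $v$ is psh on the regular part of $V_\infty$. If it vanishes there, it vanishes identically.
\end{lem}

\begin{proof}
Near $a$, a linear projection makes $V_\infty$ a branched covering of a polydisc, and then it does the same for almost all $V^{c_j}$. The maxima of $f_j$ over the fibers are psh, and they converge in $L^1_{\rm loc}$ to a psh function. By Hartogs' lemma, this function is the maximum of $v$ over the fibers. Both claims follow.
\end{proof}

Let $X$ be a component of a limit variety on which $w$ is not constant. For $w$ outside a finite set, let $\mu(w)$ be the largest of the distances from $0$ to the irreducible components of the fiber $X_w\subset\C^n$.

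\begin{lem}\label{lem_mu}
If $V$ has bounded slopes, then $\mu$ is bounded near each point of $\Hh$, and $\mu(w)=O(1/\dist(w,w_0))$ near each $w_0\in\R\cup\{\infty\}$.
\end{lem}

\begin{proof}
The class of limit varieties is closed, by a diagonal argument. It is invariant under ${\rm PSL}_2(\R)$ and under dilations of $s$. So we may assume that $w_0\in\Hh$ or $w_0=\infty$. Write $w=w_0+t^p$, respectively $w=t^{-p}$, with $p$ such that the components of the fibers form algebraic families $F_t$ for small $t\neq0$. If $F_t$ has a non-empty limit as $t\to0$, its distance to $0$ is bounded.

Otherwise, $\dist(0,F_t)\asymp t^{-q}$ for $t>0$. After increasing $p$, we may assume that $q$ is a positive integer. As $t\to0$ in $\C$, the varieties $t^qF_t$ converge to a non-empty variety $F$ with $0\notin F$. Hence $\dist(0,F_t)\asymp|t|^{-q}$ for complex $t$ too.

If $w_0\in\Hh$, shrinking $s$ produces a limit variety that contains $\{w_0\}\times\C^*F$. This set has dimension $d$ because $0\notin F$, and $w$ is constant on it, which is excluded. If $w_0=\infty$, shrinking both $w$ and $s$ produces a limit variety that contains $\{(t^{-p},t^{-q}y):t\in\C^*,\ y\in F\}$. On this set $|s|\geq\dist(0,F)|w|^{q/p}$, so $q\leq p$.
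\end{proof}

\subsection{Chow coordinates of the fibers}\label{sec_chow}

The closure of $V$ in $\Pp^1\times\Pp^n$ defines a family of $(d-1)$-cycles in $\Pp^n$, whose affine parts are the fibers $V_\tau$. We measure distances between cycles in the projective space of Chow forms, cf. \cite{GKZ}. For a chart $c$, let $Y(w)$ be the cycle $(V_{A(w)}-\xi)/(rw)$. Its Chow coordinates are
\begin{equation}\label{eq_chow}
Y(w)=\big[(rw)^{m_a}F_a(A(w))\big]_a.
\end{equation}
Here the polynomials $F_a(\tau)$ are the coordinates of $V_\tau-\xi$, and their degrees are bounded independently of $\xi$. The integers $m_a$ are the weights of the dilations. We call a cycle \textit{conical} if all its non-zero coordinates have the same weight. Such a cycle is invariant under dilations, so each of its affine components contains $0$.

\begin{lem}\label{lem_hold}
Let $K\geq4$, and let $Y$ be a $(d-1)$-cycle with non-empty affine part on which $|y|\leq|\pi y|+K/2$. For cycles $Y'$ near $Y$ and $|b|\leq K+1$, the set $\{y\in Y':\pi y=b,\ |y|\leq2K\}$ is finite and lies in $\{|y|<2K\}$. Moreover, there are $C>0$ and $0<\gamma\leq1$ with the following property. If a point $y$ of this set moves continuously while $(Y',b)$ stays in a set of diameter $\lambda$, then $y$ varies by at most $C\lambda^\gamma$.
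\end{lem}

\begin{proof}
The cycle $Y$ misses the compact set $\{|\pi y|\leq K+1,\ |y|=2K\}$, and so do nearby cycles. Hence our set is compact and analytic. It therefore has at most $\deg Y$ points, and it depends continuously on $(Y',b)$. The dependence is semialgebraic, so it is H\"older by \L ojasiewicz's inequality. The path of $y$ thus lies in a union of at most $\deg Y$ balls of radius $O(\lambda^\gamma)$.
\end{proof}

Suppose that $(\tau,\pi\zeta):V\to\C^d$ is dominant. Near a smooth point, $V$ is cut out transversally by polynomials of degree at most $\nu$, namely the equations of its generic projections to hypersurfaces. So the map is a local biholomorphism outside the zeros of a Jacobian of degree at most $n\nu$. By B\'ezout's theorem, there is a polynomial $\Delta\neq0$ on $\C^d$ with
\begin{equation}\label{eq_disc}
\deg\Delta\leq m,\qquad V\to\C^d\text{ is a local biholomorphism over }\{\Delta\neq0\}.
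\end{equation}

\section{Necessity of the two conditions}\label{sec_nec}

Throughout this section, $V$ satisfies (PL). We treat bounded slopes in Section \ref{sec_bs}. Section \ref{sec_cov} contains a lemma on degenerating coverings, which we apply to real slopes in Section \ref{sec_bar}.

\subsection{Components with unbounded slopes}\label{sec_bs}

\begin{prop}\label{prop_bs}
The variety $V$ has bounded slopes.
\end{prop}

\begin{proof}
Let a component $X$ of $V_\infty=\lim V^{c_j}$ violate the condition. Choose $a=(w_0,s_0)\in X$, with $w_0\in\Hh$, and a polynomial $h$ that vanishes on the other components but not at $a$. Apply polynomial selection to the charts of size at least $\Lambda$ for which $V^c$ is $1/\Lambda$-close to $V_\infty$ on the ball of radius $\Lambda$. This allows us to assume that $\ell/r_j\to0$ near $a$.

Fix $L>0$. On $X\cap\{|s|\leq R\}$ we have $|w|=o(R)$. So we can fix $R>1+|s_0|^2$ with $|w|<R/(2L)$ there. Scale $h$ so that $|h|\leq1$ on $\{|w|\leq R/L,\ |s|\leq R\}$, and take $\kappa>0$ with $\kappa\log|h(a)|>-1$. On the part of $V^{c_j}$ where $\sigma>0$, $|w|<R/L$, $|s|<R$, consider
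\[
U=L\sigma-\re(s\cdot s)/R+\kappa\log|h|\ \leq\ L\sigma+2|\im s|-|s|^2/R+\kappa\log|h|.
\]
We have $U\leq2|\im s|$ where $\sigma=0$ and where $|s|=R$. For almost all $j$, this also holds where $|w|=R/L$, since $h$ tends to zero there. By (\ref{eq_mob}), $L\sigma\leq\im\tau/r_j$ for almost all $j$. Lemma \ref{lem_loc}, applied to $U/2$ at points tending to $a$, gives $L\im w_0-2\leq2+4C_V|s_0|$. This fails for large $L$.
\end{proof}

\subsection{Limits of coverings and the Hartogs phenomenon}\label{sec_cov}

Fix $\pi$ and $K$. By a \textit{covering} we now mean a normalized polynomial $g$, an unramified covering $M\to B\setminus\{g=0\}$ with at most $\nu$ sheets, and a holomorphic map $y:M\to\{|y|\leq2K\}$ for which $\pi\circ y$ is the projection. For $U\subset\C^n$, we write $M[U]=y^{-1}(U)$.

Every sequence $M_j$ has a limit $M$, constructed as follows. Let $g=\lim g_j$, and label the sheets over a point where $g\neq0$. A loop in $B\setminus\{g=0\}$ induces the same permutation for almost all $j$, and this monodromy defines $M$. Over any compact subset of $B\setminus\{g=0\}$, almost all $M_j$ are identified with $M$, and we put $y=\lim y_j$. The construction also applies to cross-sections of $\theta_j$-necks with $\theta_j\to0$.

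Symmetric polynomials in the values of $y$ are bounded, so they extend holomorphically to $B$. Hence the closure $|M|$ of $y(M)$ in $\pi^{-1}(B)$ is an analytic set, finite over $B$. By Montel's theorem, $|M_j|\to|M|$.

Let $O\subset\pi^{-1}(B)$ be open, and let $\chi:M[O]\to\{0,1\}$ be locally constant. We say that $\chi$ \textit{lifts} over an open set $U\subset O$ if, for almost all $j$, there are locally constant functions $\chi_j:M_j[U]\to\{0,1\}$ converging to $\chi$.

\begin{lem}\label{lem_fill}
Let $G$ be the set of points of $O$ over no neighborhood of which $\chi$ lifts. Then $G$ is an analytic subset of $O$, contained in $\{g\circ\pi=0\}$. The function $\chi$ lifts over every $U\Subset O\setminus G$. Any two lifts over an open set $U$ agree over a given compact subset of $U$ for almost all $j$.
\end{lem}

\begin{proof}
Clearly, $G$ is closed and lies in $Z=|M|\cap\{g\circ\pi=0\}\cap O$. A point $a\in|M|\cap O$ has arbitrarily small neighborhoods $U=\{|y-a|<\alpha,\ \pi y\in\Pi\}$, with $\Pi$ a polydisc, such that $|M|$ misses $\{|y-a|=\alpha,\ \pi y\in\overline\Pi\}$. For almost all $j$, $M_j[U]$ is then an unramified covering of the connected set $\Pi\setminus\{g_j=0\}$. A locally constant function on it is determined by its values on one fiber. This proves the uniqueness claim, and by compactness local lifts can be glued over any relatively compact subset of $O\setminus G$.

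If $d\leq2$, then $Z$ is discrete and we are done. Otherwise, we claim that $\Pi\setminus\pi(G\cap U)$ is pseudoconvex for $U$ as above. Take a Hartogs figure $H$, relatively compact in this set, with hull $\widehat H\Subset\Pi$. A lift $\chi_j$ exists over $U\cap\pi^{-1}(H)$. By Grauert--Remmert \cite{GR}, $M_j[U]$ extends to a normal space that is finite over $\Pi$. This space is Stein, so it carries a holomorphic function $\lambda$ separating a generic fiber. The coefficients of $\prod_{\chi_j=1}(T-\lambda)$ extend from $H$ to $\widehat H$, so $\chi_j$ extends over $\widehat H$. The extensions converge to $\chi$, since this can be checked on one fiber. The claim follows.

By the extension theorems of Hartogs and Thullen, a closed subset of a hypersurface with pseudoconvex complement is a union of irreducible components. This applies to $\pi(G\cap U)\subset\{g=0\}$. Over the complement of a nowhere dense analytic subset of $\{g=0\}$, the map $Z\to\{g=0\}$ is a local isomorphism of manifolds. Let $Z^0$ be the corresponding part of $Z$. What we have shown implies that $G\cap Z^0$ is open and closed in $Z^0$, and dense in $G$. So $G$ is a union of irreducible components of $Z$.
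\end{proof}

\subsection{Barriers along analytic sets without real points}\label{sec_bar}

We use two elementary relations between $s=wy$ and $y$:
\begin{equation}\label{eq_elem}
|w||\im y|\leq|\im s|+\sigma|y|,\qquad \im(w\,y\cdot y)=2\re y\cdot\im s-\sigma|y|^2.
\end{equation}
For $w\in\Hh$ and $x\leq0$, put
\begin{equation}\label{eq_Phi}
\Phi(w,x)=\sup_{\re Z\geq1-x}\big(-\im(w\log Z)\big)=\Phi(w,0)-\sigma\log(1-x).
\end{equation}
Here $0\leq\Phi(w,0)\leq2|w|$. The function $\Phi(w,\re X)$ is continuous, increasing in $\re X$, and a supremum of pluriharmonic functions of $(w,X)$. Hence $\Phi(w,\psi(y))$ is psh whenever $\psi\leq0$ is psh.

\begin{lem}\label{lem_bar}
Let $Q\subset\{|y|<K\}$ be compact, let $y_0\in Q$, and let $L>0$. Let $G$ be an analytic set in a neighborhood of $Q$, containing neither $y_0$ nor any real point. Then there is a psh function $\Psi(w,y)$, defined for $w\in\Hh$ and $y$ near $Q$, such that
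\[
\Psi\leq|\im s|+\sigma,\qquad \Psi(i,y)>-1\text{ near }y_0,
\]
and $\Psi\leq|\im s|-L\sigma$ for $y$ in a neighborhood of $G\cap Q$ whose closure avoids $y_0$.
\end{lem}

\begin{proof}
Near $Q$, there is a psh function $\psi\leq0$ that is smooth off $G$ and has logarithmic poles along $G$: add a multiple of $|y|^2$ and a constant to the almost psh function of \cite[Lemma 5]{De}. Choose $\delta>0$ so that $\psi$ is bounded on $\{|\im y|\leq3\delta\}$. On this set, $|\Phi(w,\psi)|\leq C_0|w|$. Consider the psh functions
\[
N=|\im s|+K\sigma,\qquad u_1=C_1N,\qquad u_2=\Phi(w,\psi)+|w|e^{\lambda|\im y|},
\]
where $C_1=(1+C_0+e^{\lambda\delta})/\delta$. By (\ref{eq_elem}), $|w||\im y|\leq N\leq2K|w|$. So $u_1>u_2$ where $|\im y|=\delta$. If $\lambda$ is large, then $u_2>u_1$ where $|\im y|=2\delta$.

Let $u$ equal $u_1$ for $|\im y|\leq\delta$, $u_2$ for $|\im y|\geq2\delta$, and their maximum in between. It is psh. For some $C_2$, we have $u\leq C_2N$ everywhere and $u\leq C_2N-\sigma\log(1-\psi)$ near $G$. Take for $\Psi$ a small positive multiple of $u$.
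\end{proof}

\begin{prop}\label{prop_rs}
The variety $V$ has real slopes.
\end{prop}

\begin{proof}
Suppose that the condition of Definition \ref{def_real} fails for $\pi$ and $K$. Put $K_0=K/(2+\|\pi\|)$. We may assume that $K_0>2$, and we will bound $K_0$ in terms of $C_V$.

\textit{Step 1: iterated limits.} Take $\theta_l=1/j_l$. We obtain numbers $\delta_l$, depending only on $j_1,\dots,j_{l-1}$, and for each $(j_1,\dots,j_k)$ a neck and a point $y_0$ with no admissible path. By polynomial selection, we may assume that $\ell\leq r$ at $(i,y_0)$ once $j_k$ is large in terms of the other indices. Let $\chi$ be the indicator function of the connected component of $y_0$ in the open subset (\ref{eq_adm}) of the cross-section. It vanishes where $|\im y|<\delta_k$.

Pass to the limit in $j_k$, then in $j_{k-1}$, and so on. We get coverings $M^l$, $0\leq l<k$, where $M^l$ depends on $j_1,\dots,j_l$ and $M^{l-1}=\lim_{j_l}M^l$. Each carries a marked point, at which $|g|\geq\delta_1$, and a pointwise limit of $\chi$, equal to $1$ at the marked point. The function $\chi$ is locally constant on all of $M^0$. On $M^l$, it is locally constant where $|\im y|<\min\{\delta_1,\dots,\delta_l\}$. Indeed, on compact subsets of these regions, (\ref{eq_adm}) holds for almost all later indices.

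\textit{Step 2: successive barriers.} We fix $j_1,\dots,j_{k-1}$ in turn. At the same time, we construct compact sets $Q_0\supset Q_1\supset\cdots$ and locally constant functions $\chi_l$, defined on $M^l$ over a neighborhood of $Q_l$. The marked point will lie over the interior of $Q_l$, with $\chi_l=1$ there, and we will have $\chi_l=\chi$ wherever $|\im y|$ is small enough.

Start with $Q_0=\{|y|\leq K_0\}$ and $\chi_0=\chi$. Given $\chi_{l-1}$, apply Lemma \ref{lem_fill} to the sequence $M^l\to M^{l-1}$. Near real points, $\chi$ itself is a lift. So the analytic set $G$ has no real points, and it avoids the marked point. Lemma \ref{lem_bar}, with $L=kK_0$, gives a function $\Psi_l$ and an open neighborhood of $G\cap Q_{l-1}$. Remove this neighborhood from $Q_{l-1}$ to get $Q_l$. For almost all $j_l$, there is a lift $\chi_l$ over a neighborhood of $Q_l$. It has the required properties, by the uniqueness of lifts, and $\Psi_1,\dots,\Psi_l$ exceed $-1$ at $w=i$ near the marked point. We fix such a $j_l$.

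\textit{Step 3: the test function.} Now $\delta_k$ is fixed, and $\chi_{k-1}$ vanishes on $\{|\im y|<2\delta\}$ for some $\delta>0$. Let
\[
\Psi_k=\kappa\big(\Phi(w,\log|g(\pi y)|)-\im(w\log2w)\big),
\]
where $g$ is the polynomial of the neck. By (\ref{eq_Phi}),
\[
\Psi_k\leq\kappa\big(6|w|-\sigma\log(1-\log|g(\pi y)|)-\sigma\log|2w|\big).
\]
Consider the region $|w|\geq1/2$, $|y|\leq K_0$, $|\im y|\geq\delta$. By (\ref{eq_elem}), we can fix $\kappa>0$, independent of $j_k$, so that $\Psi_k\leq|\im s|+\sigma$ there and $\Psi_k(i,y_0)>-1$. We then fix $R>1/\delta_1$ so that $\Psi_k\leq|\im s|-kK_0\sigma$ in this region whenever $|w|=R$ or $|g(\pi y)|=1/R$.

For almost all $j_k$, transfer $\chi_{k-1}$ to the cross-section over $\{|g|\geq1/R\}$. Extend it along the sheets of the neck, which changes $y$ by at most $\theta_k$. We get a locally constant function on
\[
\big\{(w,y)\in V^c:\ \sigma>0,\ 1/2<|w|<R,\ y\in{\rm int}\,Q_{k-1},\ |g(\pi y)|>1/R\big\}.
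\]
Let $\Omega$ be the set where it equals $1$. Then $(i,y_0)\in\Omega$, and $|\im y|\geq\delta$ on $\Omega$. On $\Omega$, put
\[
U=(K_0-1)\im\Big(w+\frac1{4w}\Big)+\frac{\im(w\,y\cdot y)}{K_0}+\frac1k\sum_{l=1}^k\Psi_l.
\]
By (\ref{eq_elem}) and Definition \ref{def_neck},
\[
U\leq3|\im s|+\big(K_0-|y|^2/K_0\big)\sigma\leq3|\im s|+\im\tau/r.
\]
At the boundary of $\Omega$, we have $U\leq3|\im s|+1$. For $\sigma=0$ and for $|y|=K_0$, this follows from the last display. For $|w|=1/2$, the first term of $U$ vanishes. At every other boundary point, some $\Psi_l$ is at most $|\im s|-kK_0\sigma$.

Lemma \ref{lem_loc}, applied to $(U-1)/3$, now gives $U(i,y_0)\leq4+12C_V$. Since $U(i,y_0)\geq\frac34(K_0-1)-2$, the number $K_0$ is bounded as claimed.
\end{proof}

\section{Holomorphic curves in long necks}\label{sec_curves}

Here we turn the paths of Definition \ref{def_real} into holomorphic curves. We assume that $V$ has real slopes, and we work in the following setting.

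Let $c_j$ be charts with $r_j\geq1$, let $T_j\to\infty$, and put $\epsilon(w)=1/|w|+|w|/T_j$. Let $Y,\pi,K$ be as in Lemma \ref{lem_hold}, with $K>\|\pi\|$ large enough for Definition \ref{def_real}. We suppose that the following holds wherever $\epsilon(w)$ is below a fixed constant.
\begin{enumerate}
\item[(a)] $A_j(w)\neq\infty$, and $\im A_j(w)\geq Kr_j\im w$ if $w\in\Hh$.
\item[(b)] The cycle $Y_j(w)$ is within $O(\epsilon(w))$ of a point $Y_j^0$, and $Y^0_j\to Y$.
\item[(c)] Up to a non-zero factor depending on $j$ and $w$, we have $\Delta(A_j(w),\pi\xi_j+r_jwb)=g_j(b)+O(\epsilon(w))$ for $|b|\leq K+1$. Here $\Delta$ is as in (\ref{eq_disc}), and $g_j$ is the normalized coefficient of a fixed power of $w$ on the left-hand side, after clearing the denominator.
\end{enumerate}
Fix an affine point $y_\infty\in Y$ with $|y_\infty|<1/2$ and $\lim g_j(\pi y_\infty)\neq0$.

\begin{prop}\label{prop_curve}
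There is $R_0$ with the following property. Let points $(w_j^*,y_j^*)\in V^{c_j}$ converge to $(w^*,y^*)$, where $w^*\in\Hh$, $|w^*|>R_0$ and $|y^*-y_\infty|<1/R_0$. Then for almost all $j$, there is a holomorphic map $y_j$, defined near $\{\sigma\geq0,\ R_0\leq|w|\leq T_j/R_0\}$, whose graph lies in $V^{c_j}$, such that $y_j(w_j^*)=y_j^*$, $|y_j|<2K$, and
\begin{equation}\label{eq_cost}
\int_{x\in\R,\ R_0\leq|x|\leq T_j/R_0}|\im y_j(x)|\,\frac{dx}{|x|}=O(1).
\end{equation}
\end{prop}

We find a chain of sheets in Section \ref{sec_chain}, and build the curve along it in Section \ref{sec_build}. The index $j$ is mostly omitted.

\subsection{Chains of sheets}\label{sec_chain}

By (b), (c) and Lemma \ref{lem_hold}, the part of $V^c$ with $|y|<2K$ is an unramified covering of the set of $(w,b)$ with $\epsilon(w)$ small, $|b|<K+1$ and $|g(b)|>C\epsilon(w)$. Over $\{\sigma\geq0\}$, we can keep $b$ fixed and move $w$ to $i\sqrt T$ without increasing $\epsilon(w)$. This defines a continuous \textit{retraction} to the fiber over $i\sqrt T$, which changes $y$ by $O(\epsilon(w)^\gamma)$. In particular, $c^{\sqrt T}$ and $g$ form a $\theta$-neck, with $\theta=T^{-\gamma/8}$.

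Fix a ball $B_0$, centered at $\pi y_\infty$, such that $2B_0\subset B$ and $|g|\geq c_0>0$ on $2B_0$ for almost all $j$. By a \textit{sheet} we now mean a sheet of the cross-section over $2B_0$.

\begin{lem}\label{lem_good}
There is $c_1>0$, smaller than the radius of $B_0$, with the following property. Let $g$ be normalized, let $b\in B$ with $g(b)\neq0$, and let $g_{b,p}$ be the homogeneous components of $g(b+\cdot)$. Then there is $b'\in B_0$ such that
\begin{equation}\label{eq_good}
|g(b+tv)|>c_1\sum_p\|g_{b,p}\|t^p\qquad\text{for }0\leq t\leq1,\ |v-(b'-b)|\leq c_1.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $(g_j,b_j)$ has no such point for $c_1=1/j$. For a sequence $t_j\in[0,1]$, divide the polynomial $g_j(b_j+t_j\,\cdot)$ by the sum in (\ref{eq_good}) and pass to the limit. Either one degree dominates, or $t_j$ has one of finitely many orders of magnitude. So, up to dilations and scalars, only finitely many limits occur, and they are non-zero. The union of the open real rays from $0$ that meet a complex hypersurface has measure zero. Hence there is $b'\in B_0$ such that no limit vanishes on the open ray through $b'-\lim b_j$. Then (\ref{eq_good}) holds for almost all $j$, a contradiction.
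\end{proof}

We call such a point $b'$ \textit{good} for $b$. The points $b+tv$ in (\ref{eq_good}) form a convex set, the \textit{good cone}. On it,
\begin{equation}\label{eq_cone}
|g(b+tv)|\geq c_2\max\{|g(b)|,t^m\}
\end{equation}
for a constant $c_2>0$. Fix a rational $0<\alpha<1$. A point $a$ of the cross-section is \textit{attached} to a sheet $S$ if $|g(\pi a)|\geq\theta^\alpha$ and the lift from $a$ of the segment from $\pi a$ to some good point ends on $S$. Among the points with $|g(\pi a)|\geq\theta^\alpha$, being attached to $S$ is an open semialgebraic condition, and each point is attached to some sheet.

\begin{lem}\label{lem_chain}
For each $j$, let $S_0$ be a sheet that contains a point $y_0$ over $B_0$ with $|y_0|\leq1$. Then there is $N$ such that, for almost all $j$, there are sheets $S_1,\dots,S_q$ and points $a_1,\dots,a_q$, $1\leq q\leq\nu$, with $a_p$ attached to $S_{p-1}$ and $S_p$, and
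\begin{equation}\label{eq_chain}
|g(\pi a_p)|\geq\big(|\im a_p|/4K\big)^N,\qquad|\im a_q|\leq\theta^{1/N}.
\end{equation}
\end{lem}

\begin{proof}
We view the sequence of necks as one neck over the ultrapower of $\R$. Call a point $a$ \textit{usable} if $|g(\pi a)|\geq\theta^\alpha$ and the first inequality in (\ref{eq_chain}) holds for some ordinary integer $N$. Let $\mathcal S$ be the set of sheets that can be reached from $S_0$ through usable points attached to two sheets. If a point attached to $\mathcal S$ satisfies $|\im a|\leq\theta^{1/N}$ for some $N$, then it is usable, and we are done, with $S_q=S_{q-1}$. Suppose that there is no such point. Let $E$ be the set of points attached both to a sheet in $\mathcal S$ and to a sheet outside $\mathcal S$. No point of $E$ is usable.

The neck, $\mathcal S$ and $E$ are defined over the real closure $\mathbf F$ of the field generated over $\R$ by the chart of the neck and by $\theta$. Its transcendence degree is at most $n+5=k$. Take a longest chain $1/2=t_0,t_1,\dots,t_h=\theta$ of positive elements of $\mathbf F$ with $t_l<t_{l-1}^N$ for all $N$. The elements $t_1,\dots,t_h$ are algebraically independent, so $h\leq k$. By maximality, for $x\in\mathbf F$ and $1\leq l\leq h$,
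\begin{equation}\label{eq_gap}
x>t_{l-1}^L\quad\text{or}\quad x<t_l^{1/L}\qquad\text{for all large integers }L.
\end{equation}

We claim that for a large integer $L\geq1/\alpha$, the following holds.
\begin{enumerate}
\item[(i)] Every point $a$ attached to $\mathcal S$ has $|\im a|>t_{h-1}^L$.
\item[(ii)] If $a\in E$ and $|g(\pi a)|\geq t_l^{1/L}$, then $l\geq2$ and $|\im a|\geq t_{l-2}^L$.
\end{enumerate}
For (i), apply (\ref{eq_gap}) to the infimum of $|\im a|$. For the case $l=1$ of (ii), apply it to $\sup_E|g\circ\pi|$, which is infinitesimal. For $l\geq2$, consider the non-decreasing function
\[
f(x)=\min\big\{1,\ \inf\{|\im a|:a\in E,\ |g(\pi a)|\geq x\}\big\}.
\]
As the points of $E$ are not usable, $f(t_{l-1}^N)\geq t_{l-1}^{1/N'}$ for all $N,N'$. The function $f$ is semialgebraic over $\mathbf F$, so it satisfies a polynomial equation, in which two of the largest terms must be comparable. The set where a given pair of terms is comparable, with a fixed constant, is a finite union of intervals with endpoints in $\mathbf F$. By (\ref{eq_gap}), for large $L$ we get $f(x)\asymp\lambda x^\beta$ on $[t_l^{1/L},t_{l-1}^L]$, with $\lambda\in\mathbf F$ and $\beta\in\mathbb Q$. The bounds on $f(t_{l-1}^N)$ force $\beta=0$. By (\ref{eq_gap}), they also force $\lambda$ to exceed a power of $t_{l-2}$. This gives (ii).

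Now consider the set of real tuples $(t_1,\dots,t_h)$ for which there are a $t_h$-neck with $|g|\geq c_0$ on $2B_0$, and a set of sheets $\mathcal S$ containing a point $y_0$ over $B_0$ with $|y_0|\leq1$, such that (i) and (ii) hold. This set is semialgebraic, and its extension to the ultrapower contains our tuple. At our tuple, the sign of a real polynomial is that of its lexicographically dominant term. Hence the set contains every positive real tuple in which each $t_l$ is sufficiently small in terms of the previous ones.

The condition of Definition \ref{def_real} implies the same condition with $h$ in place of $k$: repeat the last $\delta$ and take the smallest of the answers. We use it with $\delta_1=\min\{c_0,t_0^L\}$ and $\delta_l=t_{l-1}^L$, choosing each real $t_l$ after $\theta_l$ so that $t_l^{1/L}<\theta_l$. A $t_h$-neck is then a $\theta_h$-neck, and we get a path from $y_0$. Stop it at the first point where $|\im y|\leq\delta_h$.

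Along this path, $|g\circ\pi|>\theta_h>t_h^\alpha$. Its initial point is attached to $\mathcal S$, and by (i) its final point is not. By connectedness, it contains a point $a\in E$. Let $l$ be minimal with $|\im a|\geq\delta_l$. Then $|g(\pi a)|>\theta_l>t_l^{1/L}$. By (ii), $l\geq2$ and $|\im a|\geq\delta_{l-1}$, a contradiction.
\end{proof}

\subsection{Construction of the curves}\label{sec_build}

\begin{proof}[Proof of Proposition \ref{prop_curve}]
We take a small rational $\kappa>0$, then a large $\Lambda$, then a large $R_0$. These constants will not depend on $(w_j^*,y_j^*)$ or on the chain. Let $S_0$ be the sheet containing the retraction of $(w_j^*,y_j^*)$. Apply Lemma \ref{lem_chain} with $\alpha=\kappa/(4\nu)$.

Consider the polygon $\beta_0,\dots,\beta_{3q}$ in which $\beta_{3p-1}=\pi a_p$, while $\beta_{3p-2},\beta_{3p}\in B_0$ are good points attaching $a_p$ to $S_{p-1}$ and $S_p$. The point $\beta_0\in B_0$ is chosen below. Define $R_1<\dots<R_{3q-1}$ by
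\[
R_1^\kappa=\Lambda|w_j^*|^\kappa,\qquad
(R_{l+1}/R_l)^\kappa=\begin{cases}\Lambda|g(\beta_l)|^{-2}&\text{if }l\equiv2\bmod3,\\ \Lambda&\text{otherwise},\end{cases}
\]
and put $R_{3q}=T$. Since $|g(\pi a_p)|\geq\theta^\alpha\geq T^{-\alpha}$, for almost all $j$ the last ratio satisfies $(R_{3q}/R_{3q-1})^\kappa\geq\Lambda|g(\beta_{3q-1})|^{-2}$. Let
\[
b(w)=\beta_0+\sum_{l=1}^{3q}(\beta_l-\beta_{l-1})\frac{w^\kappa}{w^\kappa+R_l^\kappa}.
\]
The equation $b(w_j^*)=\pi y_j^*$ determines $\beta_0=\pi y_j^*+O(1/\Lambda)\in B_0$.

We check that $b(w)$ follows the polygon. For $|w|\leq R_1$, it lies in $2B_0$. For $R_l\leq|w|\leq R_{l+1}$, put $x_-=(R_l/|w|)^\kappa$ and $x_+=(|w|/R_{l+1})^\kappa$. Then
\[
b(w)=\beta_l+\sum_\pm\frac{x_\pm}{1+x_\pm}\Big(\beta_{l\pm1}-\beta_l+O(\kappa+1/\Lambda)\Big).
\]
If $l\not\equiv2\bmod3$, then $x_-x_+=1/\Lambda$. So $b(w)$ is close to the half of a side adjacent to $\beta_l$, and it lies in $2B_0$ or in a good cone, away from its vertex. If $\beta_l=\pi a_p$, then $x_-x_+\leq|g(\beta_l)|^2/\Lambda$, and there are two cases. When both $x_\pm$ are at most $\Lambda^{-1/4}|g(\beta_l)|$, the point $b(w)$ lies in a ball around $\beta_l$ on which $|g|\geq|g(\beta_l)|/2$. Otherwise, one of $x_\pm$ is at most $\Lambda^{-1/2}$ times the other, and $b(w)$ lies in one of the two good cones, with $t\asymp\max x_\pm$.

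Since $x_-\geq|w|^{-\kappa}$ and $x_+\geq(|w|/T)^\kappa$, (\ref{eq_cone}) gives in all cases
\[
|g(b(w))|\geq c_3\,\epsilon(w)^{\kappa m}
\]
for a constant $c_3>0$. If $\kappa m\leq1/2$ and $R_0$ is large, this exceeds $C\epsilon(w)$ on our half-annulus. The half-annulus is simply connected, so $(w,b(w))$ has a holomorphic lift $(w,y_j(w))$ to $V^{c_j}$ through $(w_j^*,y_j^*)$.

The curve $b$ and the polygon pass through the same sequence of convex sets, over each of which the cross-section is a trivial covering. So the retraction of $y_j$ follows the lift of the polygon through $a_1,\dots,a_q$. By Lemma \ref{lem_hold},
\[
|y_j(w)-a_p|=O\big((\epsilon(w)+x_-+x_+)^\gamma\big)\qquad\text{for }R_{3p-1}\leq|w|\leq R_{3p}.
\]
The remaining ranges of $|w|$ have bounded logarithmic length. So the integral in (\ref{eq_cost}) is at most
\[
O(1)+2\sum_p|\im a_p|\log(R_{3p}/R_{3p-1}).
\]
By (\ref{eq_chain}), the terms with $p<q$ are bounded, and the last one is at most $\theta^{1/N}\log T\to0$.
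\end{proof}

\section{Sufficiency of the two conditions}\label{sec_suf}

Assume that $V$ has bounded slopes and real slopes, but does not satisfy (PL). We study one blow-up in Section \ref{sec_blow}, pass from one blow-up to the next in Section \ref{sec_trans}, and reach a contradiction in Section \ref{sec_end}.

\subsection{Blow-up limits are constant on fibers}\label{sec_blow}

Take psh functions $u_j$ violating (PL) with constants tending to infinity, and divide each by $\sup u_j/\rho$. We get psh functions $v_j$, numbers $\eta_j\to0$ and points $z_j=(\tau_j,\zeta_j)\in V$ with
\begin{equation}\label{eq_vj}
v_j\leq\rho,\qquad v_j\leq\eta_j(|\im z|+\ell),\qquad v_j(z_j)\geq\rho(z_j)/2.
\end{equation}
Necessarily, $\im\tau_j>0$ for large $j$. From now on, all charts have $\xi_j=\re\zeta_j$.

We call a sequence of charts \textit{active} if $\ell(A_j(i),\xi_j)=O(r_j)$, and there are points $(w_j,s_j)\in V^{c_j}$, converging in $\Hh\times\C^n$, at which $\lim v_j/r_j>0$. An example is
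\begin{equation}\label{eq_first}
A_j(w)=\re\tau_j+w\im\tau_j,\qquad r_j=\rho(z_j).
\end{equation}
For an active sequence, (\ref{eq_mob}) gives
\begin{equation}\label{eq_ell}
\ell\leq Cr_j+\log(1+|s|)-\log\dist(w,A_j^{-1}(\infty)).
\end{equation}
The second inequality in (\ref{eq_vj}) then forces $\im A_j(i)/r_j\to\infty$, and consequently $r_j\to\infty$. So $V_\infty=\lim V^{c_j}$ is a limit variety. Let $v$ be the upper limit of $v_j^+/r_j$. It is not identically zero, and $v\leq C+|\im s|$.

\begin{lem}\label{lem_vertex}
For an active sequence, there are $w_0\in\R\cup\{\infty\}$, $\lambda>0$, points $w_h\to w_0$ in $\Hh$, and irreducible components $X_h$ of the fibers of $V_\infty$ over $w_h$, such that
\[
v\geq\lambda/\dist(w_h,w_0)\ \text{ on }X_h,\qquad\dist(0,X_h)\asymp1/\dist(w_h,w_0).
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem_upper}, $v$ is positive at a regular point of $V_\infty$. Let $X$ be the component through it. As $V$ has bounded slopes, $w$ is not constant on $X$. Extend $v$ from the regular points to a psh function $\hat v\leq v$ on the part of the normalization of $X$ over $\Hh$.

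Choose a linear map $\pi$ and a finite set $E\subset\Pp^1$ such that $(w,\pi s)$ is a finite map on $V_\infty$ over $\Pp^1\setminus E$. We include in $E$ the points $\infty$ and $\lim A_j^{-1}(\infty)$. Let $H(w,b)$ be the maximum of $\hat v$ over the fiber of this map. It is psh on $(\Hh\setminus E)\times\C^{d-1}$.

Let $\mathcal D\subset\Hh$ be a bounded domain with piecewise smooth boundary, whose closure avoids $E$ and meets $\R$ in an interval $I$. Let $\omega$ be the harmonic measure of $I$ in $\mathcal D$. Fix $R$, and take $R'$ so large that $V_\infty$ lies in $\{|s|<R'\}$ over $\overline{\mathcal D}\times\{|b|\leq R\}$. For almost all $j$, the set $V^{c_j}\cap\{|s|<R'\}$ is a branched covering of a neighborhood of this product. The fiberwise maximum of $v_j^+/r_j$ is subharmonic in $w$. By (\ref{eq_vj}) and (\ref{eq_ell}), it is bounded on $\overline{\mathcal D}$ and tends to zero on $I$. Hence
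\begin{equation}\label{eq_H}
H(w,b)\leq C_R(1-\omega(w))\qquad\text{for }w\in\mathcal D,\ |b|\leq R.
\end{equation}

For $\Lambda>0$, consider the function $w\mapsto\max\{H(w,b):|b|\leq e^{\Lambda\omega(w)}\}$ on $\mathcal D$. It is subharmonic, because $e^{\Lambda\omega}$ is locally the modulus of a holomorphic function. By (\ref{eq_H}), it is bounded, it tends to zero on the interior of $I$, and its upper limits on $\partial\mathcal D\setminus I$ are at most $C_2$. So it is at most $C_2$. Letting $\Lambda\to\infty$, we see that $H(w,\cdot)$ is bounded for every $w\in\Hh\setminus E$.

By Liouville's theorem, $H$ depends only on $w$, and $\hat v$ is constant on each irreducible component of the fiber over $w$. Hence $H(w)\leq C+\mu(w)$. By Lemma \ref{lem_mu}, $H$ extends to a subharmonic function on $\Hh$. It is non-negative and not identically zero, and by (\ref{eq_H}) it tends to zero at real points outside $E$. The classical Phragm\'en--Lindel\"of theorem then gives a boundary point $w_0\in E$ with $\limsup_{w\to w_0}H(w)\dist(w,w_0)>0$. This yields $w_h$, $X_h$ and the first claim. The second follows from Lemma \ref{lem_mu} and the bound $v\leq C+|s|$.
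\end{proof}

\subsection{Transport through a neck}\label{sec_trans}

We first define finite sets $Z_j\subset\Pp^1$ of bounded cardinality, which do not depend on the active sequence. Let $F_a$ be the non-zero polynomials in (\ref{eq_chow}) for $\xi=\xi_j$. The set $Z_j$ consists of $\infty$, $\tau_j$, the zeros of the $F_a$, the points where a non-constant function of the form
\begin{equation}\label{eq_Q}
(F_e/F_a)^{m_b-m_a}(F_b/F_a)^{m_a-m_e}
\end{equation}
equals $1$, and the real parts of all these points. We enumerate each $Z_j$, so that we can speak of the limits of the points of $A_j^{-1}(Z_j)$.

\begin{prop}\label{prop_step}
Suppose that $(A_j,\xi_j,r_j)$ is active, and that $A_j^{-1}(Z_j)$ has a limit point in $\Hh$ or at least three distinct limit points. Then there is an active sequence $(A_j',\xi_j,r_j')$ with $r_j'/r_j\to\infty$, for which $(A_j')^{-1}(Z_j)$ has at least three distinct limit points.
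\end{prop}

\begin{proof}
\textit{Step 1: locating the neck.} Compose $A_j$ with a rotation about $i$, so that $w_0=\infty$ in Lemma \ref{lem_vertex}. The maps $Y_j(w)$ from (\ref{eq_chow}) are rational of bounded degree, so they converge locally uniformly off a finite set. Let $Y=\lim_{w\to\infty}\lim_jY_j(w)$. A subsequence of $X_h/w_h$ converges to a non-empty union of affine components of $Y$ that avoids $0$. So $Y$ is not conical, and it has non-zero coordinates $a,b$ with $m_a\neq m_b$.

Some point of $A_j^{-1}(Z_j)$ tends to $\infty$. Otherwise $(F_b/F_a)\circ A_j$ would be comparable to a constant near $\infty$, and the ratio of the two coordinates would behave like $w^{m_b-m_a}$. The set $Z_j$ contains $\infty$ and is closed under taking real parts, and $A_j$ is an affine map composed with a rotation. So some point of $A_j^{-1}(Z_j)\cap(\R\cup\{\infty\})$ tends to $\infty$. After composing $A_j$ with rotations that tend to the identity, we have $A_j(\infty)\in Z_j$.

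Let $T_j$ be the smallest modulus of a finite point of $A_j^{-1}(Z_j)$ that tends to $\infty$. If there is no such point, let $T_j=\infty$. We claim that property (b) of Section \ref{sec_curves} holds. Let $f_e$ be the ratio of the coordinates $e$ and $a$ of $Y_j(w)$. Its zeros and poles are bounded or have modulus at least $T_j$. So
\[
f_e=\lambda_{e,j}w^{p_e}(1+O(\epsilon(w))),\qquad p_e\in\mathbb Z.
\]
By the choice of $a$ and $b$, all $\lambda_{e,j}$ are bounded, $p_b=0$, $|\lambda_{b,j}|\asymp1$, and $\lambda_{e,j}\to0$ when $p_e>0$. In the last case, the function $f_e^{m_b-m_a}f_b^{m_a-m_e}$ is (\ref{eq_Q}), so it omits the value $1$ on the annulus. It has non-zero winding number, and $f_e$ is small at the inner end. By the argument principle, $f_e$ stays bounded. So $f_e=O(|w|/T_j)$, and the claim follows.

It is impossible that both $T_j=\infty$ and $A_j(\infty)=\infty$. In that case $Y_j^0$ would be the dilation, by $\im A_j(i)/r_j\to\infty$, of the fixed cycle $\lim_{\tau\to\infty}V_\tau/\tau$. Then $Y$ would be conical.

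Multiply $r_j$ by a constant so that every affine component of $Y$ meets $\{|y|<1/2\}$. Take for $\pi$ a large multiple of a generic projection, and take $K$ as in Section \ref{sec_curves}. The function $t\mapsto\im A_j(it)/(tr_j)$ is non-increasing, and it tends to $0$ if $A_j(\infty)\neq\infty$. Let $T_j'$ be the smaller of $T_j$ and the value of $t$ at which this function equals $2K$. Then $T_j'$ is finite and tends to $\infty$. Properties (a) and (b) hold with $T_j'$ in place of $T_j$.

\textit{Step 2: the sequence $c_j^{T_j'}$ is active.} Clear the denominator in $\Delta(A_j(w),\pi\xi_j+r_jwb)$ and expand in powers of $w$. Split $[1,T_j']$ into boundedly many intervals, on each of which one term has maximal norm. Merge the intervals of bounded logarithmic length with their neighbors. For each resulting interval $[t_j,t_j']$, the charts $c_j^{t_j}$ satisfy (a), (b), (c), with $t_j'/t_j$ in place of $T_j$. We show by induction that the charts at the endpoints are active.

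For $c_j^{t_j}$, Lemma \ref{lem_vertex} holds with $w_0=\infty$. This is known for the first interval. For the others, the fibers of the limit variety over $w\neq0$ are $wY$, so no other $w_0$ is possible. We may therefore rescale and assume that the interval is $[1,T]$.

Choose $y_\infty$ as in Section \ref{sec_curves}, lying on a limit of $X_h/w_h$. By Lemma \ref{lem_vertex}, there are points $(w^*,y^*)$, with $w^*$ arbitrarily large and $y^*$ arbitrarily close to $y_\infty$, at which $v\geq\lambda|w^*|$. Choose points $(w_j^*,y_j^*)\in V^{c_j}$ tending to such a point, at which $v_j/r_j\geq\lambda|w^*|/2$. Take the curves $y_j$ from Proposition \ref{prop_curve}, and put
\[
\varphi_j(w)=v_j^+\big(A_j(w),\xi_j+r_jwy_j(w)\big)/r_j.
\]
This function is subharmonic. The point $A_j^{-1}(\infty)$ stays outside the annulus, so (\ref{eq_vj}) and (\ref{eq_ell}) give
\[
\varphi_j(w)\leq C|w|,\qquad\varphi_j(x)\leq\eta_j\big(|x||\im y_j(x)|+C\log|x|\big)\quad\text{for real }x,
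\]
with $C$ independent of $w^*$.

Let $R=T/R_0$. Consider the harmonic measure at $w_j^*$ of the half-annulus $\{\sigma>0,\ R_0<|w|<R\}$. By comparison with larger domains, it is at most $C^*dx/x^2$ on the real segments, where $C^*$ depends on $w^*$. Its mass on the inner semicircle is $O(R_0/|w^*|)$, and its density on the outer one is $O(|w^*|/R)\,d\vartheta$. By (\ref{eq_cost}), the real segments contribute $O(\eta_j)$. Thus
\[
\frac\lambda2|w^*|\leq o(1)+\frac{CR_0^2}{|w^*|}+\frac{C|w^*|}{R}\int_{\im e^{i\vartheta}>0}\varphi_j(Re^{i\vartheta})\,d\vartheta.
\]
If $w^*$ was chosen large, the integral is at least a positive constant times $R$. Since $\varphi_j\leq CR$, there are points $Re^{i\vartheta_j}$, with $e^{i\vartheta_j}$ converging in $\Hh$, at which $\lim\varphi_j/R>0$. Together with (\ref{eq_ell}), this shows that $c_j^T$ is active, which completes the induction.

\textit{Step 3: conclusion.} Active charts have sizes tending to infinity, so $\im A_j(iT_j')/(T_j'r_j)\to\infty$. Hence $T_j'=T_j$. Take $c_j^{T_j}$ as the new sequence. In these charts, $Z_j$ has the limit point $\infty$ and a limit point of modulus one. It also has the limit point $0$, since by hypothesis $A_j^{-1}(Z_j)$ had a finite limit point.
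\end{proof}

\subsection{Proofs of the main results}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_bn} and Propositions \ref{prop_bs} and \ref{prop_rs}, it remains to refute the assumption made at the start of this section. Starting from (\ref{eq_first}), we can apply Proposition \ref{prop_step} indefinitely. We get infinitely many active sequences, whose radii $r_j$ have pairwise different orders of magnitude.

A M\"obius transformation is determined by the images of three points, and there are finitely many triples in $Z_j$. So for infinitely many of these sequences, the maps $A_j$ agree up to composition with a convergent sequence. After reparametrizing $w$, we may assume that they coincide.

By Lemma \ref{lem_vertex}, for each of these sequences and for generic $w$, the limit of the cycles $(V_{A_j(w)}-\xi_j)/r_j$ is not conical. Fix $w$ generic for all of them. For each sequence, there are then $a,b$ with $m_a\neq m_b$ and
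\[
r_j^{m_a-m_b}\asymp|F_b/F_a|(A_j(w)).
\]
This allows only finitely many orders of magnitude for $r_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_dec}]
The associated varieties have bounded degree, depend constructibly on the coefficients, and can be computed \cite{Se}. The limit varieties of $V$ are the affine parts of the cycles in a semialgebraic subset of a Chow variety, and one can quantify over their irreducible components. So having bounded slopes is a first-order property over $\R$. The connected components of the members of a semialgebraic family form semialgebraic families, which cylindrical decomposition computes \cite{BCR,BPR}. So Definitions \ref{def_neck} and \ref{def_real} are also first-order. The result follows from Theorem \ref{thm_main} and the Tarski--Seidenberg theorem.
\end{proof}

\end{document}
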